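\documentclass[reqno,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{prob}[thm]{Open Problem}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\cht}{ch}
\DeclareMathOperator{\lk}{lk}

\title{The Linear Inequalities for Ehrhart Polynomials Admit No Finite Basis}
\author{Claude}
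\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A basic problem in Ehrhart theory is to list the linear inequalities satisfied by the Ehrhart coefficients of all $d$-dimensional integral polytopes. Stapledon conjectured that the cone governing the balanced inequalities for polytopes with an interior lattice point is polyhedral.
We first construct polytopes $\cP_d(n)$ whose facets all carry the same cyclic group of order $8$. Then, using Kemperman's theorem on small sumsets, we show that the limiting direction of their boundary $h^*$-polynomials is never attained. This disproves Stapledon's conjecture for $d=22$ and for every $d\geq 130$. It also shows that in these dimensions no finite list of valid linear inequalities implies all the others.
Finally, when $d$ is in addition even, we prove that the closed convex hull of the Ehrhart polynomials has infinitely many vertices and is not semialgebraic.
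\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Basic concepts}

Let $\cP\subset\R^d$ be an \emph{integral polytope}, that is, a $d$-dimensional polytope with vertices in $\Z^d$. By Ehrhart's theorem \cite{Ehrhart}, the function $i(\cP,t)=|t\cP\cap\Z^d|$ is a polynomial $c_dt^d+\cdots+c_1t+1$. The \emph{$h^*$-vector} $h^*(\cP)=(h_0^*,\ldots,h_d^*)$ is defined by
$$1+\sum_{t\geq1}i(\cP,t)x^t=\frac{h_0^*+h_1^*x+\cdots+h_d^*x^d}{(1-x)^{d+1}}.$$
Its entries are nonnegative integers \cite{StanleyDec}, with $h_0^*=1$ and with sum $\Vol(\cP)=d!\,c_d$. It is obtained from $(1,c_1,\ldots,c_d)$ by an invertible linear map, so linear inequalities may be written in either basis.

The Ehrhart polynomials of polygons were classified by Scott \cite{Scott}. In higher dimensions, much of the work on the classification problem has been a search for linear inequalities. Families of them were found by Betke and McMullen \cite{BM}, Stanley \cite{StanleyDec,StanleyCM}, Hibi \cite{Hibi}, Beck et al.\ \cite{BDDPS}, and Stapledon \cite{Stap09,Stap16}. We refer to \cite{FH} for a survey.

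The simplest candidates are sign conditions on the $c_i$. Hibi, Higashitani, Tsuchiya, and Yoshida \cite{HHTY} asked whether the signs of $c_1,\ldots,c_{d-2}$ are subject to any restriction, and Liu, Tao, and Xin \cite{LTX} recently proved that they are not. The general question concerns the signs of arbitrary linear forms in the $c_i$. Let $K_d$ be the closed convex hull of the $h^*$-vectors of all $d$-dimensional integral polytopes. Define $K_d^\circ$ in the same way from the polytopes with an interior lattice point. A complete finite list of linear inequalities exists exactly when the following problem has a positive answer.

\begin{prob}\label{prob}
Is $K_d$ a polyhedron? Is $K_d^\circ$ a polyhedron?
\end{prob}

The most systematic work in this direction is due to Stapledon \cite{Stap16}. An inequality $\sum_i\lambda_ih_i^*\geq0$ is \emph{balanced} if $\sum_i\lambda_i=0$. Put $\one=(1,\ldots,1)$. If $\cP$ has an interior lattice point, then $h^*(\cP)-\one$ is a nonnegative vector \cite{Hibi}. Let $C(d)$ be the cone generated by these vectors. The balanced inequalities valid for such polytopes correspond to the linear forms that are nonnegative on $C(d)$. Using additive number theory, Stapledon determined all of them for $d\leq6$, and he proposed the following.

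\begin{conj}[{\cite[Section 8]{Stap16}}]\label{conj}
The cone $C(d)$ is a $d$-dimensional rational polyhedral cone.
\end{conj}

\subsection{Main results}

We call a dimension $d$ \emph{suitable} if there are integers $\alpha,\beta,\eta$ with
\begin{equation}\label{eq-suitable}
d=8\alpha-2\beta+\eta,\qquad \eta\in\{0,1\},\qquad \beta>4\eta,\qquad \alpha>2\beta+2\eta.
\end{equation}
Taking $\eta=0$ and $1\leq\beta\leq4$ gives $d=22$ and every even $d\geq58$. Taking $\eta=1$ and $5\leq\beta\leq8$ gives every odd $d\geq131$. In particular, every $d\geq130$ is suitable.

\begin{thm}\label{thm-main}
Let $d$ be suitable.
\begin{enumerate}
\item Neither $C(d)$ nor its closure is polyhedral. Hence Conjecture \ref{conj} is false.
\item Neither $K_d$ nor $K_d^\circ$ is a polyhedron. Hence, for every finite list of linear inequalities valid for all Ehrhart polynomials of degree $d$, there is a valid linear inequality that the list does not imply.
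\end{enumerate}
\end{thm}

In even dimensions, finitely many polynomial inequalities do not suffice either.

\begin{thm}\label{thm-even}
Let $d$ be suitable and even. Then $K_d$ and $K_d^\circ$ have infinitely many extreme points, and none of the sets $K_d$, $K_d^\circ$, $\overline{C(d)}$ is semialgebraic.
\end{thm}

To state our two tools, fix $d,\alpha,\beta,\eta$ as in \eqref{eq-suitable} for the rest of the paper, and put
$$(s_1,\ldots,s_7)=(\alpha,\ 2\alpha,\ 3\alpha,\ 4\alpha-\beta,\ 5\alpha-2\beta,\ 6\alpha-2\beta,\ 7\alpha-2\beta).$$
Define the \emph{blocks} $S_j=\{s_j,s_j+\eta\}$ and their union $S$. Then $d-S_j=S_{8-j}$ and $0,1\notin S$. Since $\alpha-\beta\geq\eta+2$, any two blocks are separated by an integer outside $S$. For example, $d=22$ gives $S=\{3,6,9,11,13,16,19\}$.

For a polynomial $q$ of degree at most $d$, let $W(q)=(W_0,\ldots,W_7)$. Here $W_j$ is the sum of the coefficients of $x^i$ with $i\in S_j$ for $j\geq1$, and $W_0$ is the sum of the remaining coefficients. For $v=(v_0,\ldots,v_d)\in\R^{d+1}$, put
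$$a_v(x)=\frac{1}{1-x}\sum_{i=0}^dv_i\,(x^i-x^{d+1-i}),\qquad M(v)=W(a_v).$$
Thus $M:\R^{d+1}\to\R^8$ is linear, and $a_{\one}(x)=1+x+\cdots+x^d$.

\begin{dfn}
Let $\cE$ be the set of $u=(u_0,\ldots,u_7)\in\R^8$ such that the first nonzero entry of
$$(u_0,\ u_2-u_1,\ u_3-u_1,\ u_4-2u_1,\ -u_1),$$
if there is one, is positive. A \emph{limit vector} is a limit of $h^*(\cP_n)/\Vol(\cP_n)$ along a sequence of $d$-dimensional integral polytopes with $\Vol(\cP_n)\to\infty$.
\end{dfn}

Limits of normalized $h^*$-vectors are studied, as cluster points of $h^*$-distributions, in \cite{BHMMV}. The set $\cE$ is a convex cone. It is not closed, and it does not contain
$$\rho=(0,1,1,1,2,1,1,1).$$

\begin{thm}\label{thm-lex}
For every $d$-dimensional integral polytope $\cP$ and every limit vector $\mu$, the vectors $M(h^*(\cP)-\one)$ and $M(\mu)$ are nonnegative and belong to $\cE$.
\end{thm}

\begin{thm}\label{thm-family}
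For every even $n\geq4$ there is a $d$-dimensional integral polytope $\cP_d(n)$ with an interior lattice point, such that
$$\lim_{n\to\infty}\frac{M(h^*(\cP_d(n)))}{2^\eta n^{s_4}}=\rho.$$
\end{thm}

The mechanism is as follows. Each boundary simplex carries a finite abelian group, and $\rho$ records the heights in one particular group of order $8$. Two elements of this group belong to proper faces. Their contributions are concentrated in a single block only in the limit where these faces lie in more and more facets. A fixed polytope cannot achieve this. Neither can a limit vector, because in that regime the relevant faces lie in boundedly many facets. It remains to show that no other group has the same heights, and this is a problem about small sumsets. The idea of applying additive number theory to these groups is due to Stapledon \cite{Stap16}.

The paper is organized as follows. Section \ref{sec-proof} deduces Theorem \ref{thm-main} from Theorems \ref{thm-lex} and \ref{thm-family}. Section \ref{sec-box} recalls the groups attached to boundary simplices. In Section \ref{sec-family} we construct $\cP_d(n)$. Section \ref{sec-groups} contains the additive arguments, and Section \ref{sec-limit} proves Theorem \ref{thm-lex}. Section \ref{sec-even} proves Theorem \ref{thm-even}, and Section \ref{sec-remarks} lists what remains open.

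\section{The finite basis problem}\label{sec-proof}

\subsection{Preliminaries}

Let $\Gamma$ be the closed convex cone generated by one of the following sets:
\begin{itemize}
\item the vectors $h^*(\cP)$, for all $d$-dimensional integral polytopes $\cP$;
\item the vectors $h^*(\cP)$, for those with an interior lattice point;
\item the vectors $h^*(\cP)-\one$, for those with an interior lattice point.
\end{itemize}
In the third case $\Gamma=\overline{C(d)}$. In the first two cases $\Gamma$ is the closed cone over $K_d$ or $K_d^\circ$, which is its section by the hyperplane $v_0=1$. So $\Gamma$ is polyhedral, or semialgebraic, whenever that section is.

Let $X$ be the set of nonzero generators, each rescaled to have coordinate sum $1$. Let $\cL$ be the set of limit vectors, which is closed by a diagonal argument.

\begin{lem}\label{lem-cone}
The cone $\Gamma$ consists of the nonnegative combinations of points of $\overline X$. Moreover $\overline X\subseteq X\cup\cL$, and every point of $\overline X\setminus\cL$ is isolated in $\overline X$.
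\end{lem}
\begin{proof}
The set $\overline X$ is a compact subset of the standard simplex, so its convex hull is compact and spans a closed cone. There are only finitely many $h^*$-vectors of bounded volume. Hence a convergent sequence of distinct points of $X$ comes from polytopes whose volumes tend to infinity, and its limit lies in $\cL$. The remaining assertions follow, since $\cL$ is closed.
\end{proof}

\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem \ref{thm-main}]
The vector $M(\one)$ is nonnegative and has positive entry $M_0$, so it lies in $\cE$. By Theorem \ref{thm-lex} and Lemma \ref{lem-cone}, we obtain
\begin{equation}\label{eq-image}
M(\Gamma)\subseteq\cE\cap\R^8_{\geq0}
\end{equation}
in all three cases. By Theorem \ref{thm-family}, the closure of $M(\Gamma)$ contains $\rho$, which is not in $\cE$. Thus $M(\Gamma)$ is not closed. A linear image of a polyhedral cone is closed, so $\Gamma$ is not polyhedral. Finally, if $C(d)$ were polyhedral, then it would equal its closure.
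\end{proof}

\section{Fundamental parallelepipeds of the boundary}\label{sec-box}

Write $a_\cP=a_{h^*(\cP)}$. By Ehrhart--Macdonald reciprocity,
$$1+\sum_{t\geq1}|\partial(t\cP)\cap\Z^d|\,x^t=\frac{a_\cP(x)}{(1-x)^d}.$$
Thus $a_\cP$ is the $h^*$-polynomial of the boundary of $\cP$.

Let $\TT=\{y\in(\R/\Z)^d: y_1+\cdots+y_d=0\}$. For $y\in\TT$, define the \emph{height} $\hgt(y)=\sum_i\{y_i\}\in\Z$, where $\{\cdot\}$ is the fractional part. Let $z(y)$ be the number of zero coordinates of $y$. Then
\begin{equation}\label{eq-height}
\hgt(y+y')\leq\hgt(y)+\hgt(y'),\qquad \hgt(-y)=d-z(y)-\hgt(y).
\end{equation}

Let $\cT$ be a pulling triangulation of $\partial\cP$, whose vertices are the vertices of $\cP$. It is combinatorially the boundary of a simplicial polytope, and so is each of its links. For a facet $\sigma$ of $\cT$ with ordered vertices $v_1,\ldots,v_d$, put
$$G_\sigma=\Big\{y\in\TT:\ \sum_i y_iv_i\in\Z^d\Big\}.$$
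This finite group represents the lattice points in the fundamental parallelepiped of the cone over $\sigma$. Its order is the normalized volume of $\sigma$.

For $y\in\TT$, let $F$ be the face of $\sigma$ spanned by the $v_i$ with $y_i\neq0$. The face $F$ is empty when $y=0$. Let $h_{\lk F}$ be the $h$-polynomial of its link in $\cT$, and define
$$q_{\sigma,y}(x)=x^{\hgt(y)}\,\frac{h_{\lk F}(x)}{h_{\lk F}(1)}.$$
The polynomial $h_{\lk F}$ has degree $z(y)$ and constant term $1$. Its value at $1$ is the number of facets of $\cT$ containing $F$. It is symmetric and unimodal by Stanley's theorem \cite{StanleyG}, so all its coefficients are at least $1$.

\begin{prop}[Betke--McMullen \cite{BM}; see also \cite{Stap09}]\label{prop-BM}
We have
$$a_\cP(x)=\sum_{\sigma}\ \sum_{y\in G_\sigma}q_{\sigma,y}(x).$$
\end{prop}

The formula is usually written as $\sum_FB_F(x)h_{\lk F}(x)$, where $B_F$ enumerates by height the lattice points in the open parallelepiped of $F$. The two forms agree because each such point occurs in $h_{\lk F}(1)$ of the groups $G_\sigma$.

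\begin{dfn}
A point $y\in\TT$ is \emph{admissible of level $\ell(y)=j$} if the integers $\hgt(y),\ldots,\hgt(y)+z(y)$ all lie in $S_j$.
\end{dfn}

An admissible point has at most $\eta$ zero coordinates. Since the blocks are separated, the description of $h_{\lk F}$ gives the following.

\begin{lem}\label{lem-q}
If $y$ is admissible of level $j$, then $W(q_{\sigma,y})$ is the $j$-th unit vector. If $y$ is not admissible, then $W_0(q_{\sigma,y})\geq1/h_{\lk F}(1)$.
\end{lem}

\section{Polytope family: $\cP_d(n)$}\label{sec-family}

\begin{lem}\label{lem-polygon}
Let $n\geq4$ be even and let $N\geq1$. There is a convex lattice $n$-gon, with the origin in its interior, whose edge vectors are primitive and whose vertices are alternately congruent to $(1,0)$ and $(0,1)$ modulo $N$.
\end{lem}
\begin{proof}
Start with a convex $n$-gon around the origin whose vertices have distinct first coordinates. These properties survive small perturbations and the rescaling of either coordinate. Stretch the first coordinate by a large factor, and round its values to integers $\xi_k$ that are alternately $1$ and $0$ modulo $N$. Then stretch the second coordinate by a large factor, and round its values to integers $\zeta_k$ that are alternately $0$ and $1$ modulo $N\prod_k|\xi_{k+1}-\xi_k|$, with cyclic indices. Now $\zeta_{k+1}-\zeta_k\equiv\pm1$ modulo $\xi_{k+1}-\xi_k$, so each edge vector is primitive.
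\end{proof}

The \emph{determinant} of an edge $[u,u']$ is $|\det(u,u')|$. In Lemma \ref{lem-polygon} it is coprime to $N$.

Put $p=s_4$, so that $d=2p+\eta$. Choose $n$-gons $\Pi_1,\ldots,\Pi_p$ successively by Lemma \ref{lem-polygon}, each time taking for $N$ the product of $8$ and the determinants of all edges chosen so far. Edges of different polygons then have coprime determinants. Place $\Pi_i$ in the plane spanned by $\mathbf e_{2i-1},\mathbf e_{2i}$. Let $\cP_d(n)$ be the convex hull of these polygons, together with $\pm\mathbf e_d$ if $\eta=1$.

This free sum is a simplicial polytope with the origin in its interior. Its boundary is the join of $p$ cycles of length $n$ and, if $\eta=1$, a pair of points. It has $2^\eta n^p$ facets. We order the vertices of each facet so that $v_i\equiv\mathbf e_i\pmod 8$ for $i\leq2p$. We regard $\cP_d(n)$ as an integral polytope with respect to the lattice $\Lambda=\Z^d+\Z y^0\cong\Z^d$, where
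$$y^0=(\underbrace{\tfrac18,\ldots,\tfrac18}_{8\alpha-4\beta},\ \underbrace{\tfrac14,\ldots,\tfrac14}_{2\beta},\ \underbrace{0}_{\eta}).$$
The coordinates of $y^0$ sum to $\alpha$, so $y^0$ also defines a point of $\TT$, of order $8$.

\begin{lem}\label{lem-facet}
With respect to $\Lambda$, every facet $\sigma$ of $\cP_d(n)$ has $G_\sigma=\langle y^0\rangle$.
\end{lem}
\begin{proof}
We first show that the group of $\sigma$ with respect to $\Z^d$ is trivial. It suffices to show that the vectors $(1,v_i)$ are linearly independent modulo every prime. A linear relation among them restricts to a relation in each coordinate plane, and it does not involve $\pm\mathbf e_d$ when $\eta=1$. The prime divides the determinant of at most one of the $p$ edges, so the relation involves only the two ends $u,u'$ of one edge. The first coordinate shows that the two coefficients are opposite. Since $u-u'$ is primitive, both vanish.

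Consequently $y\mapsto\sum_iy_iv_i$ embeds $G_\sigma$ in $\Lambda/\Z^d\cong\Z/8\Z$. The congruences for the $v_i$ give $\sum_iy_i^0v_i\equiv y^0\pmod{\Z^d}$. Thus $y^0\in G_\sigma$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-family}]
Put $\Theta=1+(n-2)x+x^2$, the $h$-polynomial of an $n$-cycle. For $j\in\{1,2,3,5,6,7\}$, the point $jy^0$ has height $s_j$, and the corresponding link has $h$-polynomial $(1+x)^\eta$. The point $4y^0$ has height $4\alpha-2\beta$ and vanishes on $\beta$ of the polygons, so its link has $h$-polynomial $\Theta^\beta(1+x)^\eta$. For the point $0$ we get $\Theta^p(1+x)^\eta$. By Proposition \ref{prop-BM},
$$a_{\cP_d(n)}(x)=(1+x)^\eta\Big(\Theta^p+n^{p-\beta}x^{4\alpha-2\beta}\Theta^\beta+n^p\sum_{j\neq4}x^{s_j}\Big).$$
As $n\to\infty$ we have $\Theta/n\to x$. After division by $n^p$, each of the first two terms in the bracket therefore tends to $x^{s_4}$. This proves the theorem.
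\end{proof}

\section{Admissible groups}\label{sec-groups}

A finite subgroup of $\TT$ is \emph{admissible} if all its nonzero points are admissible. An infinite closed subgroup is \emph{admissible} if almost all its points are admissible, with respect to the Haar probability measure. For an admissible group $H$, let $m_j$ be the number, respectively the measure, of its points of level $j$. Put $m(H)=(0,m_1,\ldots,m_7)$. The aim of this section is the following.

\begin{prop}\label{prop-groups}
Every admissible group $H$ satisfies $m(H)\in\cE$.
\end{prop}

This is clear if $m_1=0$. If $m_1>0$, it says that the first nonzero entry of $(m_2-m_1,m_3-m_1,m_4-2m_1)$ exists and is positive.

We use two rules for admissible points. By \eqref{eq-height},
\begin{equation}\label{eq-sym}
\ell(-y)=8-\ell(y).
\end{equation}
The inequality $\alpha>2\beta+2\eta$ gives $\alpha+s_j+2\eta<s_{j+2}$ for $j\leq3$. Hence, whenever $y+y'$ is admissible,
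\begin{equation}\label{eq-add}
\ell(y)=1,\quad \ell(y')\leq j\leq3\quad\Longrightarrow\quad \ell(y+y')\leq j+1.
\end{equation}
Under the hypotheses of \eqref{eq-add} we have $y+y'\neq0$, by \eqref{eq-sym}.

\subsection{Finite groups}

We need the following consequence of Kemperman's theorem.

\begin{thm}[{\cite[Theorem 2.1]{Kemperman}}]\label{thm-Kemp}
Let $A,B$ be finite subsets of an abelian group, with $|A|,|B|\geq2$ and $|A+B|\leq|A|+|B|-1$. Then $A+B$ is an arithmetic progression, or it contains a coset of a nontrivial finite subgroup.
\end{thm}

\begin{lem}\label{lem-finite}
Proposition \ref{prop-groups} holds for finite groups.
\end{lem}
\begin{proof}
Let $L_j$ be the set of points of level $j$, and suppose that $m(H)\notin\cE$. Then $r=m_1\geq1$ and $m_2\leq r$. Put $B=L_1\cup\{0\}$. By \eqref{eq-add}, $B+B\subseteq\{0\}\cup L_1\cup L_2$, so $|B+B|\leq2|B|-1$. By \eqref{eq-sym}, the set $B+B$ does not contain a nonzero point together with its negative.

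\medskip
\textbf{Step 1: $B+B$ contains no coset of a nontrivial subgroup.}
Otherwise it contains a coset $y+\langle\tau\rangle$, where $\tau$ has prime order $e$. This coset does not contain $0$, since it would then contain $\pm\tau$. So all its heights are at most $2\alpha+\eta$.

If $\tau_i\neq0$, the mean of the fractional part of the $i$-th coordinate over the coset is $\frac{e-1}{2e}+\frac{\{ey_i\}}e$. If $\tau_i=0$, it is $\{y_i\}\geq\{ey_i\}/e$. Since $\tau$ has at least $d-\eta$ nonzero coordinates, the mean height is at least
$$\frac{e-1}{2e}(8\alpha-2\beta)+\frac{\hgt(ey)}{e}.$$
For $e\geq3$ this is at least $(8\alpha-2\beta)/3>2\alpha+\eta$. For $e=2$ we have $2y\neq0$, because $\ell(y)\neq4$. The mean is then at least $2\alpha+(\alpha-\beta)/2>2\alpha+\eta$. Both cases are impossible.

\medskip
\textbf{Step 2: the levels are intervals.}
By Theorem \ref{thm-Kemp}, $B+B$ is an arithmetic progression. It contains $0$ but no pair of opposite nonzero points, so $0$ is an end of it. Thus $B+B=\{0,g,\ldots,ng\}$ with $n=|B+B|-1\leq2r$. For the same reason, the order $\nu$ of $g$ exceeds $2n$. Write $B=\{kg:k\in I\}$ with $I\subseteq\{0,\ldots,n\}$. Then $I+I=\{0,\ldots,n\}$ in $\Z$, so $\max I=n/2\leq r$. Since $|I|=r+1$, we get $I=\{0,\ldots,r\}$. Therefore $m_2=r$, and our assumption gives $m_3\leq r$.

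By \eqref{eq-add}, the point $kg$ is nonzero and has level at most $\lceil k/r\rceil$ for $1\leq k\leq4r$. It follows that $m_3=r$ and
$$L_j=\{kg:(j-1)r<k\leq jr\},\qquad L_{8-j}=-L_j\qquad(j=1,2,3).$$
Our assumption now gives $m_4\leq2r$. The points $g,\ldots,4rg$ have level at most $4$, while $-g,\ldots,-3rg$ have level at least $5$. So $\nu>7r$. The points $kg$ with $3r<k<\nu-3r$ have level $4$. Hence
$$7r<\nu\leq8r+1.$$

\medskip
\textbf{Step 3: counting carries.}
Put $y=rg$, and represent its coordinates by $y_i\in[0,1)$. We have $\ell(jy)=j$ for $1\leq j\leq4$. Define
$$\gamma_k=\hgt(y)+\hgt(ky)-\hgt((k+1)y).$$
This is the number of indices $i$ for which the interval $(ky_i,(k+1)y_i]$ contains an integer. Doubling that integer shows that $\gamma_k\leq\gamma_{2k}+\gamma_{2k+1}$. Also $\gamma_3\geq\alpha+s_3-(s_4+\eta)=\beta-\eta$. There are three cases.

\textbf{Case 1: $\nu=8r+1$.} Here $-6y=(2r+1)g$ and $-8y=g$, so $\ell(6y)=5$ and $\ell(8y)=7$. Therefore
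$$\beta-\eta\leq\gamma_3\leq\gamma_6+\gamma_7=2\hgt(y)+\hgt(6y)-\hgt(8y)\leq3\eta.$$

\textbf{Case 2: $7r<\nu<8r$.} Here $-5y=(\nu-5r)g$, $8y=(8r-\nu)g$, and $10y=(10r-\nu)g$. So $\ell(5y)=5$, $\ell(8y)=1$, and $\ell(10y)=3$. Therefore
$$\beta-\eta\leq\gamma_4\leq\gamma_8+\gamma_9=2\hgt(y)+\hgt(8y)-\hgt(10y)\leq3\eta.$$

\textbf{Case 3: $\nu=8r$.} Here every $y_i$ is a multiple of $1/8$. An index counted by $\gamma_3$ has $y_i=1/4$ or $y_i\geq1/2$. There are at most $z(4y)\leq\eta$ indices of the first kind, and $\gamma_1\leq2\eta$ of the second. Therefore $\beta-\eta\leq\gamma_3\leq3\eta$.

In every case $\beta\leq4\eta$, contrary to \eqref{eq-suitable}.
\end{proof}

\subsection{Infinite groups}

We first treat circles by an exact discretization, similar to the count in \cite[Theorem 5.1]{LTX}.

\begin{lem}\label{lem-circle}
Let $w\in\Z^d$ be nonzero with coordinate sum $0$. If $C=\{\theta w:\theta\in\R/\Z\}$ is admissible, then $m(C)\in\cE$.
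\end{lem}
\begin{proof}
Let $D$ be the least common multiple of the nonzero $|w_i|$. On each interval $(\frac{k-1}D,\frac kD)$, $1\leq k\leq D$, both $\hgt(\theta w)$ and $z(\theta w)$ are constant. This interval contains $\frac k{D+1}$. The point $w/(D+1)$ has order $D+1$. So it generates a finite admissible group $G$ with $m(G)=D\,m(C)$, and Lemma \ref{lem-finite} applies.
\end{proof}

We reduce the general case to circles by slicing, as in Macbeath's proof of the sumset inequality on a torus \cite{Macbeath}. We use Raikov's inequality \cite{Raikov}: nonempty open sets $A,B\subseteq\R/\Z$ satisfy $|A+B|\geq\min\{1,|A|+|B|\}$, where $|\cdot|$ is Lebesgue measure.

Let $H\subseteq\TT$ be an infinite closed subgroup, with identity component $H^0$. A coordinate is \emph{moving} if it is not identically zero on $H^0$. The other coordinates are constant on each component of $H$. A point of $H$ is \emph{regular} if all its moving coordinates are nonzero. The regular points form an open set of full measure, on which the height and the set of zero coordinates are locally constant. Choose $w\in\Z^d$ such that $\theta w\in H^0$ for all $\theta$, and $w_i\neq0$ for every moving coordinate. For each $y\in H$, the point $y+\theta w$ is regular for all but finitely many $\theta\in\R/\Z$.

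Suppose that $\ell$ is a locally constant function from the regular points to $\{1,\ldots,7\}$, which satisfies \eqref{eq-sym}, and satisfies \eqref{eq-add} whenever $y+y'$ is regular. Define $m(H)$ from $\ell$ as before, and put
$$f_j(y)=|\{\theta\in\R/\Z:\ \ell(y+\theta w)\leq j\}|,\qquad f^*=\max_Hf_1.$$
By dominated convergence the $f_j$ are continuous, and $\int_Hf_j=m_1+\cdots+m_j$. By \eqref{eq-sym}, $f_3(0)\leq1/2$. For $j=1,2$, Raikov's inequality gives
\begin{equation}\label{eq-Raikov}
f_{j+1}(y+y')\geq\min\{1,f_1(y)+f_j(y')\}\qquad\text{if }f_1(y)>0\text{ and }f_j(y')>0.
\end{equation}

\begin{lem}\label{lem-slice}
If $f^*\leq1/2$ and $m(H)\notin\cE$, then $f^*\geq1/8$ and $f_j(0)=jf^*$ for $j=1,2,3$.
\end{lem}
\begin{proof}
We have $m_1>0$ and $m_2\leq m_1$. Let $Y=\{f_1>0\}$, and choose $y_0$ with $f_1(y_0)=f^*$. By \eqref{eq-Raikov},
$$m_1+m_2\geq\int_Yf_2(y+y_0)\,dy\geq\int_Y(f_1+f^*)\geq2m_1.$$
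So equality holds throughout. By continuity, $f_1=f^*$ on $Y$, and hence $Y$ is a union of components of $H$. Moreover $f_2$ equals $2f^*$ on $Y+y_0$ and vanishes elsewhere. Since $f_2\geq f_1$, we have $Y\subseteq Y+y_0$, and so $Y=Y+y_0$. In particular $0\in Y$, and $2f^*=f_2(0)\leq1/2$.

Now $m_2=m_1$, so $m_3\leq m_1$. By \eqref{eq-Raikov}, $f_3\geq3f^*$ on $Y$. Integration gives $m_3=m_1$ and $f_3=3f^*$ on $Y$. Finally, $1-6m_1=m_4\leq2m_1$, so $f^*\geq m_1\geq1/8$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-groups}]
Let $H$ be infinite and admissible. All its regular points are admissible, so the discussion above applies. At least $d-\eta$ coordinates are moving, and hence the mean height on every circle $y+\R w$ is at least $s_4>2\alpha+\eta$. Thus $f_2<1$ everywhere, and \eqref{eq-Raikov} gives $f^*<1/2$.

If $m(H)\notin\cE$, then by Lemma \ref{lem-slice} the admissible circle $C=\{\theta w\}$ has
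\begin{equation}\label{eq-badcircle}
m(C)=(0,f^*,f^*,f^*,1-6f^*,f^*,f^*,f^*),\qquad f^*\geq1/8.
\end{equation}
This vector is not in $\cE$, contrary to Lemma \ref{lem-circle}.
\end{proof}

\section{Polytopes and limit vectors}\label{sec-limit}

\subsection{A single polytope}

\begin{proof}[Proof of Theorem \ref{thm-lex} for polytopes]
In Proposition \ref{prop-BM}, the terms with $y=0$ add up to the $h$-polynomial $h_\cT$ of $\cT$. Therefore
$$a_\cP-a_\one=(h_\cT-a_\one)+\sum_\sigma\ \sum_{y\in G_\sigma\setminus\{0\}}q_{\sigma,y}.$$
Every term on the right has nonnegative coefficients. So $u=M(h^*(\cP)-\one)$ is nonnegative, and it lies in $\cE$ if $u_0>0$.

Suppose that $u_0=0$. Since $1\notin S$, the linear coefficient of $h_\cT$ is $1$. Thus $\cT$ has $d+1$ vertices, and $h_\cT=a_\one$. By Lemma \ref{lem-q}, every $G_\sigma$ is admissible and $u=\sum_\sigma m(G_\sigma)$. Proposition \ref{prop-groups} gives $u\in\cE$.
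\end{proof}

\subsection{Limit vectors}

We show that a limit vector satisfies a version of Proposition \ref{prop-BM} with infinite groups and bounded links. Constants in $O(\cdot)$ depend only on $d$.

\begin{lem}\label{lem-refine}
Let $\cP$ be integral with respect to a lattice $\Lambda$, and let $b\in\Lambda$ be a primitive vector with $b\in\lambda(\cP-\cP)$, where $\lambda>0$. For every $N\geq1$, passing from $\Lambda$ to $\Lambda+\Z b/N$ changes $h^*(\cP)/\Vol(\cP)$ by $O(\lambda)$.
\end{lem}
\begin{proof}
Let $\cP'$ be the projection of $\cP$ along $b$, with the quotient lattice. The length of the fibers is a concave function on $\cP'$ with maximum at least $1/\lambda$. Hence $1\leq\Vol(\cP')\leq\lambda\Vol(\cP)$.

Fix $0\leq t\leq d$. On each lattice line parallel to $b$, the number of old lattice points of $t\cP$ differs by at most $2$ from $1/N$ times the number of new ones. The number of such lines meeting $t\cP$ is $i(\cP',t)=O(\Vol(\cP'))$. The volume is multiplied by $N$. Thus $i(\cP,t)/\Vol(\cP)$ changes by $O(\lambda)$, and these $d+1$ values determine $h^*(\cP)/\Vol(\cP)$ linearly.
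\end{proof}

\begin{lem}\label{lem-limit}
Let $\mu$ be a limit vector. There are integral polytopes $\cP_n$, with pulling triangulations $\cT_n$ of their boundaries, such that
\begin{equation}\label{eq-limit}
a_\mu(x)=\lim_{n\to\infty}\ \sum_\sigma\omega_\sigma\int_{H_\sigma}q_{\sigma,y}(x)\,dy.
\end{equation}
Here $\sigma$ runs over certain facets of $\cT_n$, the weights $\omega_\sigma$ are nonnegative, and the $H_\sigma$ are infinite closed subgroups of $\TT$, taken from a finite list independent of $n$. Moreover, there is a constant $\kappa$ such that, for almost all $y\in H_\sigma$, the face of $\sigma$ determined by $y$ lies in at most $\kappa$ facets of $\cT_n$.
\end{lem}
\begin{proof}
Take a sequence $\cP_n$ defining $\mu$. We pass to subsequences freely.

\medskip
\textbf{Step 1: the long directions.}
Let $\lambda_1\leq\cdots\leq\lambda_d$ be the successive minima of $\cP_n-\cP_n$. Minkowski's second theorem gives $\Vol(\cP_n)\lambda_1\cdots\lambda_d=O(1)$, so $\lambda_1\to0$. We may assume that, for some $k\geq1$, the first $k$ minima tend to $0$ and the others stay bounded away from $0$. Choose independent lattice vectors $b_i\in\lambda_i(\cP_n-\cP_n)$ for $i\leq k$. Let $U$ be their span, and let $\pi$ be the projection along $U$, which maps $\Z^d$ onto $\Z^{d-k}$.

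The polytope $\cP_n$ contains a translate of $\frac12\cP_n+\sum_{i\leq k}[0,b_i/(2k\lambda_i)]$. Hence
$$\Vol(\pi\cP_n)=O(\lambda_1\cdots\lambda_k\Vol(\cP_n)),$$
which is bounded. Up to unimodular equivalence there are finitely many integral polytopes of given dimension and bounded volume \cite{LZ}. So we may assume that $U$, $\pi$, and $\cQ=\pi\cP_n$ do not depend on $n$.

\medskip
\textbf{Step 2: refining the lattice.}
Fix $n$. Apply Lemma \ref{lem-refine} successively to the primitive vectors in the directions $b_1,\ldots,b_k$. We obtain a lattice $\Lambda_N\subset\Z^d+U$ that contains all the $b_i/N$ and contains $\Z^d$ with index $N^k$. The vector $h^*(\cP_n)/\Vol(\cP_n)$ changes by $O(\lambda_k)$, uniformly in $N$.

Let $G_\sigma^N$ be the group of a facet $\sigma$ of $\cT_n$ with respect to $\Lambda_N$, and let $V$ be the linear hyperplane parallel to $\sigma$. Then $|G_\sigma^N|/(N^k|G_\sigma|)$ is the reciprocal of the index of the image of $\Z^d$ in the image of $\Lambda_N$ in $\R^d/V$. If $U\not\subseteq V$, this ratio tends to $0$ as $N\to\infty$. If $U\subseteq V$, it equals $1$. In the latter case $G_\sigma^N$ is contained in
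$$H_\sigma=\Big\{y\in\TT:\ \sum_iy_i\,\pi(v_i)\in\Z^{d-k}\Big\},$$
a closed group of dimension $k$. The groups $G_\sigma^N$ become dense in $H_\sigma$, because $\Lambda_N\cap U$ becomes dense in $U$. Thus every nontrivial character of $H_\sigma$ is eventually nontrivial on $G_\sigma^N$, and these groups become equidistributed.

The function $y\mapsto q_{\sigma,y}$ is locally constant at the regular points of $H_\sigma$. Apply Proposition \ref{prop-BM} for $\Lambda_N$, divide by the volume, and let $N\to\infty$. We obtain
$$\frac{a_{\cP_n}(x)}{\Vol(\cP_n)}=\sum_{\sigma:\,U\subseteq V}\frac{|G_\sigma|}{\Vol(\cP_n)}\int_{H_\sigma}q_{\sigma,y}(x)\,dy+O(\lambda_k).$$
This proves \eqref{eq-limit}. The group $H_\sigma$ depends only on the list of lattice points $\pi(v_i)\in\cQ$, so only finitely many groups occur.

\medskip
\textbf{Step 3: the links are bounded.}
Let $y\in H_\sigma$ be regular, with face $F$. Every vector of $U$ can be written as $\sum_i\xi_iv_i$ with $\sum_i\xi_i=0$. Then $\theta\xi\in H_\sigma$ for all $\theta$, so $\xi$ is supported on the moving coordinates. Therefore $U$ is parallel to $F$.

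Consider a facet containing $F$, with remaining vertices $u_1,\ldots,u_l$. Their images under $\pi$ are distinct, by affine independence. Suppose that a second facet containing $F$ has remaining vertices $u_i'$ with $\pi(u'_i)=\pi(u_i)$. Let $o$ be a point in the relative interior of $F$. For small $\varepsilon>0$, the point $o+\varepsilon\sum_i(u_i-o)$ lies in the relative interiors of both facets, because each $u_i'-u_i$ is parallel to $F$. So the two facets coincide. Hence a facet containing $F$ is determined by a set of lattice points of $\cQ$, and we may take $\kappa=2^{|\cQ\cap\Z^{d-k}|}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-lex} for limit vectors]
By \eqref{eq-limit}, the vector $u=M(\mu)$ is nonnegative. We may assume that $u_0=0$. Evaluation at $x=1$ shows that $\sum_\sigma\omega_\sigma$ is bounded. Passing to a subsequence, we may suppose that the total weight of each group $H$ in the finite list converges to a number $\omega_H$.

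By Lemma \ref{lem-q}, $u_0$ is at least $\omega_H/\kappa$ times the measure of the set of points of $H$ that are not admissible. So $H$ is admissible whenever $\omega_H>0$. Lemma \ref{lem-q} then gives $u=\sum_{\omega_H>0}\omega_H\,m(H)$, which lies in $\cE$ by Proposition \ref{prop-groups}.
\end{proof}

\section{Even dimensions}\label{sec-even}

In this section $\eta=0$. We show that $\rho$ cannot even be approximated using limit vectors and finitely many polytopes. The constant $\kappa$ depends on the limit vector, so we must now allow points with many zero coordinates.

\subsection{Centered heights}

Put $\varphi(\xi)=\{\xi\}$ for $\xi\neq0$ in $\R/\Z$, and $\varphi(0)=1/2$. This function is subadditive. The \emph{centered height} of $y\in\TT$ is
$$\cht(y)=\sum_i\varphi(y_i)=\hgt(y)+z(y)/2.$$
It is subadditive and satisfies $\cht(-y)=d-\cht(y)$.

For an infinite closed subgroup $H\subseteq\TT$, let $\widehat m_j(H)$ be the measure of $\{\cht=s_j\}$ for $1\leq j\leq7$. Let $\widehat m_0(H)$ be the measure of $\{\cht\notin S\}$, and write $\widehat m(H)=(\widehat m_0,\ldots,\widehat m_7)$.

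We use the Kemperman--Scherk theorem \cite{Scherk}: if $B$ is a finite subset of an abelian group with $B\cap(-B)=\{0\}$, then $|B+B|\geq2|B|-1$. It implies that every open set $Y\subseteq H$ with $Y\cap(-Y)=\emptyset$ satisfies
\begin{equation}\label{eq-KS}
|Y\cup(Y+Y)|\geq2|Y|,
\end{equation}
where $|\cdot|$ is now Haar measure. Indeed, let $Z\subseteq Y$ be compact, and let $G_N$ be the $N!$-torsion subgroup of $H$. Taking $B=(Z\cap G_N)\cup\{0\}$ shows that $G_N$ has at least twice as many points in $Z\cup(Z+Z)$ as in $Z$. The groups $G_N$ become equidistributed. So the compact set $Z\cup(Z+Z)$ has at least twice the measure of the interior of $Z$. Now let $Z$ exhaust $Y$.

\begin{prop}\label{prop-centered}
Every infinite closed subgroup $H\subseteq\TT$ satisfies $\widehat m(H)\in\cE$.
\end{prop}
\begin{proof}
We may assume that $\widehat m_0=0$ and $\widehat m_1>0$. Define the level of a regular point by $\cht(y)=s_{\ell(y)}$. The rules \eqref{eq-sym} and \eqref{eq-add} hold, so we have the functions $f_j$ of Section \ref{sec-groups}.

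Let $\iota>0$ be the number of moving coordinates, and let $T(y)$ be the sum of $\varphi(y_i)$ over the other coordinates. The mean of $\cht$ on the circle $y+\R w$ is $E(y)=T(y)+\iota/2$. Hence
\begin{equation}\label{eq-E}
E(y+y')\leq E(y)+E(y')-\iota/2.
\end{equation}

We claim that $f^*<1$. First, suppose that $f=f_1(y)$ lies strictly between $0$ and $1$ for some $y$. A moving coordinate is uniformly distributed on the circle, so its mean on a subset of measure $f$ is at least $f/2$. Thus $\alpha\geq T(y)+\iota f/2$. On the other hand, $E(y)\geq f\alpha+2(1-f)\alpha$. Together these give $\iota\geq2\alpha$.

Now let $f_1(y)=f_1(y')=1$. By \eqref{eq-E}, $E(y+y')\leq2\alpha-\iota/2$, and so $f_1(y+y')>0$. If $f_1(y+y')<1$, then $\iota\geq2\alpha$ and $E(y+y')\leq\alpha$, which is absurd. Therefore $\{f_1=1\}$ is closed under addition. If it were nonempty, it would be a closed subsemigroup of a compact group, and so it would contain $0$. Since $f_1(0)\leq1/2$, the claim follows.

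\textbf{Case 1: $f^*>1/2$.} By \eqref{eq-Raikov}, $f_2=1$ on a nonempty open set. There we have $\iota/2\leq E\leq2\alpha$, so $\iota<s_7-s_1$. Hence no circle $y+\R w$ contains points of both levels $1$ and $7$. For $0<t<f^*$, the open set $Y_t=\{f_1>t\}$ is therefore disjoint from $-Y_t$. By \eqref{eq-Raikov}, we have $f_2>t$ on $Y_t\cup(Y_t+Y_t)$. Using \eqref{eq-KS}, we obtain
$$\widehat m_1+\widehat m_2=\int_0^1|\{f_2>t\}|\,dt\geq2\int_0^{f^*}|Y_t|\,dt+(1-f^*)\,|\{f_2=1\}|>2\widehat m_1.$$
Thus $\widehat m(H)\in\cE$.

\textbf{Case 2: $f^*\leq1/2$.} Suppose that $\widehat m(H)\notin\cE$, so that Lemma \ref{lem-slice} applies. The number of zero entries of $w$ is even, because $\cht(\theta w)$ is an integer at regular points. Replace these entries by pairs $(1,-1)$ to obtain a vector $w'$. Then $\hgt(\theta w')=\cht(\theta w)$ for almost all $\theta$. The circle $\{\theta w'\}$ is admissible and satisfies \eqref{eq-badcircle}, contrary to Lemma \ref{lem-circle}.
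\end{proof}

The next lemma uses the compactness of the space of closed subgroups of a torus; compare \cite{Lawrence}.

\begin{lem}\label{lem-compact}
The vectors $\widehat m(H)$, for infinite closed subgroups $H\subseteq\TT$, form a compact set.
\end{lem}
\begin{proof}
Let $H_n$ be such subgroups, with annihilators $A_n$ in the character group of $\TT$. Pass to a subsequence along which the indicator functions of the $A_n$ converge pointwise. The limit is the indicator function of a subgroup $A$. Since $A$ is finitely generated, $A\subseteq A_n$ for large $n$. Thus $H_n$ is contained in the annihilator $H$ of $A$, and $H$ is infinite. The Haar measures of the $H_n$ converge weakly to that of $H$, because their Fourier coefficients converge. The function $\cht$ is locally constant almost everywhere on $H$. Hence $\widehat m(H_n)\to\widehat m(H)$.
\end{proof}

Let $\cD$ be the cone generated by these vectors. They have coordinate sum $1$, so $\cD$ is closed by Lemma \ref{lem-compact}. By Proposition \ref{prop-centered}, $\cD\subseteq\cE$.

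\begin{lem}\label{lem-near}
If $v$ is a nonnegative combination of limit vectors, then the distance from $M(v)$ to $\cD$ in the maximum norm is at most $(d+1)M_0(v)$.
\end{lem}
\begin{proof}
The coefficients of $q=q_{\sigma,y}$ have sum $1$, and they are symmetric and unimodal about $\cht(y)$. Put $\delta=W_0(q)$, and recall that $S$ contains no two consecutive integers.

If $\cht(y)=s_j$, then $s_j\pm1\notin S$, so every coefficient other than the central one is at most $\delta$. Thus $W(q)$ is within $d\delta$ of the $j$-th unit vector. If $\cht(y)\notin S$, then a largest coefficient occurs at an exponent outside $S$. Thus $(d+1)\delta\geq1$, and $W(q)$ is within $(d+1)\delta$ of the $0$-th unit vector.

Integrating these estimates in \eqref{eq-limit} proves the lemma for a limit vector. The bound is preserved by nonnegative combinations.
\end{proof}

\subsection{Infinitely many extreme rays}

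\begin{proof}[Proof of Theorem \ref{thm-even}]
Let $\Gamma$ be one of the three cones of Section \ref{sec-proof}. It is closed and pointed, so it is generated by its extreme rays. By Lemma \ref{lem-cone}, each of these is spanned by a point of $\overline X$. Suppose that only finitely many of these points lie outside $\cL$, and let $\Gamma'$ be the polyhedral cone that they generate.

Write the generator of $\Gamma$ given by $\cP_d(n)$ as $v_n'+v_n''$, where $v_n'\in\Gamma'$ and $v_n''$ is a nonnegative combination of limit vectors. The vectors $M(v_n')/n^{s_4}$ and $M(v_n'')/n^{s_4}$ are nonnegative, and their sum tends to $\rho$. Along a subsequence they converge to vectors $u'$ and $u''$ with $u'+u''=\rho$.

The cone $M(\Gamma')$ is closed, so $u'\in\cE$ by \eqref{eq-image}. Since $\rho_0=0$, we have $u''_0=0$, and Lemma \ref{lem-near} gives $u''\in\cD\subseteq\cE$. Hence $\rho\in\cE$, a contradiction.

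Thus the base of $\Gamma$ has infinitely many extreme points in $X\setminus\cL$. For the first two cones, these give infinitely many extreme points of $K_d$ and $K_d^\circ$. By Lemma \ref{lem-cone}, they are isolated among the extreme points of the base. If $\Gamma$ were semialgebraic, then by the Tarski--Seidenberg theorem the extreme points of its base would form a semialgebraic set. Such a set has only finitely many isolated points. This completes the proof.
\end{proof}

\section{Concluding Remarks}\label{sec-remarks}

The theorem of Liu, Tao, and Xin \cite{LTX} says that the signs of the middle Ehrhart coefficients are unconstrained. Theorem \ref{thm-main} says that, for arbitrary linear forms in the coefficients, the constraints that do exist cannot be reduced to finitely many. The obstruction is visible in a single linear image of the $h^*$-vector. This image is determined by the boundary polynomial $a_\cP$, and hence by $c_0=1$ and the coefficients $c_{d-1},c_{d-3},\ldots$.

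Several questions remain open. We have not found the least dimension in which Conjecture \ref{conj} fails; our method gives nothing below $d=22$. Theorem \ref{thm-even} is proved only for even $d$. Finally, the number of vertices of $\cP_d(n)$ tends to infinity, and the construction depends on this. It would be interesting to know whether a finite basis of linear inequalities exists for integral simplices, or for polytopes with a bounded number of vertices.

\end{document}
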